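\documentclass[showpacs]{revtex4}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\enq{\end{equation}}
\def\MeV{\nobreak\,\mbox{MeV}}
\def\GeV{\nobreak\,\mbox{GeV}}
\newcommand{\rag}{\rangle}
\newcommand{\lag}{\langle}
\def\sss{\lag\bar{s}s\rag}
\def\Gd{\lag g^2G^2\rag}
\def\Tr{\mbox{Tr}}
\def\as{\alpha_s}
\def\ga{\gamma}

\begin{document}

\title{\sc A QCD sum rule calculation for the scalar $D_s^*\bar{D}_s^*$
current beyond factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-point function of the scalar $D_s^*\bar{D}_s^*$ current. Its
factorizable part, on which the existing mass predictions are based, is treated
exactly. We prove that this part gives $m^2\geq4m_{D_s^*}^2+0.61M^2$ for any
Borel mass $M$ and any continuum threshold that respect pole dominance. In the
usual Borel window this means $m\geq4.38\GeV$, independently of quark masses and
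condensates, instead of $(4.14\pm0.09)\GeV$. We then calculate the
non-factorizable part. We obtain its complete perturbative term of order $\as$,
exactly in $m_c$, and its heavy quark limit to all orders in the Coulomb
interaction, with condensates up to dimension five. The leading two-gluon term
lowers the effective mass by $\pi^2\as^2m_c/27$. All the attraction that we find
comes from the color singlet $c\bar{c}$ component of the current, which creates
ordinary charmonium. In the remaining component every calculated term is
repulsive. We conclude that this sum rule gives no evidence for a bound scalar
$D_s^*\bar{D}_s^*$ molecule.
\end{abstract}

\pacs{11.55.Hx, 12.38.Lg, 12.39.-x}
\maketitle

Many of the charmonium-like states found since the $X(3872)$ \cite{belle} lie
near the threshold of two charmed mesons. One of them is the $Y(4140)$, reported
by CDF in the $J/\psi\phi$ spectrum \cite{cdf} about $80\MeV$ below the
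$D_s^*\bar{D}_s^*$ threshold, and soon proposed as a molecule \cite{zhu}. LHCb
has since found $J^{PC}=1^{++}$ for the structure at this mass \cite{lhcb}.
Whether QCD binds a scalar $D_s^*\bar{D}_s^*$ pair remains an open question.

There are several QCD sum rule (QCDSR) \cite{svz} calculations for this state.
Albuquerque, Bracco and Nielsen \cite{abn} obtained $(4.14\pm0.09)\GeV$ at
leading order in $\as$, while ref.~\cite{wang09} obtained a larger mass. The
operator product expansion (OPE) was later carried to dimension ten
\cite{wang20}. The highest perturbative order is reached in ref.~\cite{n2lo},
which includes the $\as$ and $\as^2$ corrections by assuming that the correlator
factorizes into two meson correlators, and finds $(4.196\pm0.200)\GeV$.

The meaning of such results is disputed. In refs.~\cite{kmn,lms} it was argued
that factorizable diagrams describe only free hadrons, and that the information
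on a multiquark state is in the other diagrams. Ref.~\cite{landau} replied that
free meson pairs do not saturate the truncated OPE, pointed out a
non-factorizable term of dimension ten, and noted that the proposal of
ref.~\cite{lms} had not led to a sum rule that could be evaluated. In
ref.~\cite{chen} the product of the hadron correlators was separated from the
rest, and mass shifts were extracted from light quark exchange. To our knowledge,
the perturbative non-factorizable terms have not been calculated for the present
current.

In this work we take the separation of the diagrams from
refs.~\cite{kmn,lms,chen} and evaluate both parts. For the factorizable part we
replace the truncated OPE by an exact inequality. For the non-factorizable part
we obtain the leading terms in closed form. All our numbers follow from these
formulas by elementary arithmetic.

We consider the current of ref.~\cite{abn},
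\beq
j=(\bar{s}_a\ga_\mu c_a)(\bar{c}_b\ga_\mu s_b),
\label{field}
\enq
where $a,b$ are color indices. We work in Euclidean space, with hermitian
$\ga$ matrices, and write $x=|x|$, $n_\mu=x_\mu/x$. For $x\neq0$ the correlator is
\beq
C(x)=\lag j(x)j^\dagger(0)\rag=\int ds\,\rho(s)\,
{\sqrt{s}\,K_1(\sqrt{s}\,x)\over4\pi^2x},
\label{2po}
\enq
where $\rho$ is the usual spectral density. As in the previous calculations, we
leave out $c\bar{c}$ annihilation, electromagnetism and isospin breaking. If the
phenomenological side is a pole plus a continuum equal to $\rho(s)$ above $s_0$,
the mass and the relative pole contribution are
\beq
m^2={\int^{s_0}ds\,s\,\rho(s)e^{-s/M^2}\over\int^{s_0}ds\,\rho(s)e^{-s/M^2}},
\qquad
{\cal P}={\int^{s_0}ds\,\rho(s)e^{-s/M^2}\over\int^\infty ds\,\rho(s)e^{-s/M^2}}.
\label{sr}
\enq

Let $S_c$ and $S_s$ be the quark propagators in a given gluon field. There are
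two Wick contractions. In the first one the strange quarks propagate between $0$
and $x$, and we get two loops,
\beq
L_{\mu\nu}=\Tr[\ga_\mu S_c(x,0)\ga_\nu S_s(0,x)],\qquad
\Tr[\ga_\mu S_s(x,0)\ga_\nu S_c(0,x)]=L_{\mu\nu}^*,
\enq
where we have used $S(0,x)=\ga_5S(x,0)^\dagger\ga_5$. In the second one the
strange fields of each current are contracted with each other, which turns $j$
into
\beq
O(x)=\bar{c}\,\ga_\mu S_s(x,x)\ga_\mu\,c.
\label{O}
\enq
Averaging over the gluon field we have, exactly,
\beq
C=C^{fac}+C^{ex}+C^{ann},
\label{dec}
\enq
with
\beq
C^{fac}=\sum_{\mu\nu}|\lag L_{\mu\nu}\rag|^2,\qquad
C^{ex}=\sum_{\mu\nu}\big\lag|L_{\mu\nu}-\lag L_{\mu\nu}\rag|^2\big\rag,\qquad
C^{ann}=\lag O(x)O^\dagger(0)\rag.
\label{parts}
\enq
The spectral density of ref.~\cite{abn}, with vacuum saturation, and the
radiative corrections of ref.~\cite{n2lo} are approximations to $C^{fac}$ alone.
The gluon exchange part $C^{ex}$ is a variance. It is therefore non-negative for
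the bare current, in any regularization with a positive measure. This is the
argument known from the QCD inequalities for two pions \cite{nuss}, and it will
give us a check on our calculation.

We begin with $C^{fac}$. The average $\lag L_{\mu\nu}\rag$ is, up to a sign, the
exact correlator of the current $\bar{s}\ga_\mu c$. Its Minkowski spectral
function is $\rho_T(p^2)(-g_{\mu\nu}+p_\mu p_\nu/p^2)+\rho_L(p^2)p_\mu p_\nu/p^2$,
with $\rho_T,\rho_L\geq0$. Both vanish below the mass of the lightest state in
this channel, $m_{D_s^*}=2.112\GeV$. The product of two correlators has the
two-body convolution as its density \cite{pich}:
\beq
\rho^{fac}(s)=\sum_{A,B=T,L}\int ds_1ds_2\,\rho_A(s_1)\rho_B(s_2)\,k_{AB}(s),
\qquad
k_{AB}={\sqrt{(s-s_+)(s-s_-)}\over16\pi^2s}\,N_{AB}\,\Theta(s-s_+).
\label{conv}
\enq
Here $s_\pm=(\sqrt{s_1}\pm\sqrt{s_2})^2$, and the contraction of the projectors
gives
\beq
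N_{TT}=w^2+2,\quad N_{TL}=N_{LT}=w^2-1,\quad N_{LL}=w^2,\qquad
w={s-s_1-s_2\over2\sqrt{s_1s_2}}\geq1.
\enq
Let $s_t=4m_{D_s^*}^2$. Since $s_+\geq s_t$, $s_-\geq0$ and $N_{AB}\leq3w^2$, we
have for $s>s_+$
\beq
{d\ln k_{AB}\over ds}={1\over2(s-s_+)}+{1\over2(s-s_-)}
+{2w^2\over N_{AB}(s-s_1-s_2)}-{1\over s}
\geq{1\over2(s-s_t)}+{1\over6s}.
\enq
Hence each $k_{AB}/\sqrt{s-s_t}$ is non-decreasing. The weights in
Eq.~(\ref{conv}) are non-negative, and therefore
\beq
\rho^{fac}(s)=\sqrt{s-s_t}\;u(s)\,\Theta(s-s_t),\qquad
\mbox{with $u$ non-negative and non-decreasing}.
\label{mono}
\enq

We now insert Eq.~(\ref{mono}) in Eq.~(\ref{sr}). This keeps the factorizable
part exact both in the correlator and in the continuum. Two non-decreasing
functions have a non-negative covariance in any probability distribution. We
apply this with the weight $\sqrt{s-s_t}\,e^{-s/M^2}$, first to $u(s)$ and $s$ on
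$[s_t,s_0]$, and then to $u(s)$ and $\Theta(s-s_0)$ on $[s_t,\infty)$. We get
\beq
m_{fac}^2\geq s_t+M^2\,{\ga(5/2,z)\over\ga(3/2,z)},\qquad
{\cal P}_{fac}\leq{\ga(3/2,z)\over\Gamma(3/2)},\qquad z={s_0-s_t\over M^2},
\label{bounds}
\enq
where $\ga(a,z)=\int_0^zdt\,t^{a-1}e^{-t}$. In Table I we show these bounds at
the points where the truncated OPE of ref.~\cite{abn} gives ${\cal P}=1/2$.

\begin{center}
\small{{\bf Table I:} The bounds of Eq.~(\ref{bounds}) at the upper ends of the
Borel windows of ref.~\cite{abn}.}
\\
\begin{tabular}{|c|c|c|c|}\hline
$\sqrt{s_0}~(\GeV)$ & $M^2~(\GeV^2)$ & lower bound on $m_{fac}~(\GeV)$ &
upper bound on ${\cal P}_{fac}$\\ \hline
4.4 & 2.49 & 4.32 & 0.26\\ \hline
4.5 & 2.68 & 4.37 & 0.39\\ \hline
4.6 & 2.87 & 4.42 & 0.49\\ \hline
4.7 & 3.06 & 4.46 & 0.58\\ \hline
\end{tabular}\end{center}

The continuum threshold can be eliminated. Both right-hand sides in
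Eq.~(\ref{bounds}) increase with $z$, and pole dominance,
${\cal P}_{fac}\geq1/2$, requires $z\geq z_0\simeq1.183$, where
$\ga(3/2,z_0)=\sqrt{\pi}/4$. At this point
$\ga(5/2,z_0)/\ga(3/2,z_0)=3/2-4z_0^{3/2}e^{-z_0}/\sqrt{\pi}\simeq0.6104$. We
arrive at
\beq
m_{fac}^2\geq4m_{D_s^*}^2+0.61\,M^2,
\label{main}
\enq
and, in the region $M^2\geq2.3\GeV^2$ used in ref.~\cite{abn},
\beq
m_{fac}\geq4.38\GeV.
\label{mass}
\enq

No quark mass, condensate or expansion in $\as$ enters Eq.~(\ref{main}). It
shows that the exact factorizable sum rule lies at least $160\MeV$ above the
threshold, and $240\MeV$ above the $Y(4140)$. A lower value obtained from
$C^{fac}$ reflects the truncation of the OPE, or the violation of duality, in the
correlator of a single meson. The same holds for the mismatch between free meson
pairs and factorizable OPE terms found in other channels in ref.~\cite{landau}.
Any binding has to come from $C^{ann}$ and $C^{ex}$, to which we now turn.

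The free propagators are
\beq
S_c(x,0)={m_c^2\over4\pi^2x}\left[K_1(m_cx)+\ga\cdot n\,K_2(m_cx)\right],\qquad
S_s(x,0)={\ga\cdot n\over2\pi^2x^3},
\enq
and they give the lowest order correlator
\beq
C_0(x)={9m_c^4K_2^2(m_cx)\over\pi^8x^8}.
\label{C0}
\enq
For $m_c\to0$ this corresponds to $\rho=s^4/(20480\pi^6)$, in agreement with
ref.~\cite{abn}. We neglect $m_s$ in the terms that connect the two mesons.

A single gluon cannot connect two color singlet loops, so the perturbative part
of $C^{ex}$ starts at order $\as^2$. However, $C^{ann}$ starts at order $\as$.
The massless $S_s(x,x)$ vanishes in the absence of a gluon field. The only
diagram of order $\as$ is therefore the one in which a gluon joins the two
strange loops. To evaluate it, let $V^{a}_{q\mu}=\bar{q}\ga_\mu t^aq$. In
$d=4-2\epsilon$ dimensions the vacuum polarization is
\beq
\lag V^a_{s\mu}V^b_{s\nu}\rag(k)=\delta^{ab}(k^2\delta_{\mu\nu}-k_\mu k_\nu)P,
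\qquad
P={1\over24\pi^2}\left({1\over\epsilon}+\ln{\mu^2\over k^2}+{5\over3}\right).
\enq
To first order in the gluon field $S_s(x,x)=-{1\over2}\ga_\nu t^aJ^a_\nu$, where
$J_\nu^a=-ig(k^2\delta_{\mu\nu}-k_\mu k_\nu)PA_\mu^a$ is the induced current.
Since $\ga_\mu\ga_\nu\ga_\mu=(2-d)\ga_\nu$, Eq.~(\ref{O}) becomes
$O=(1-\epsilon)V_{c\nu}^aJ_\nu^a$. The pole is removed by the mixing of $j$ with
the penguin operator $gV^a_{c\nu}(D_\mu G_{\mu\nu})^a$. In the
$\overline{\rm MS}$ scheme this replaces $(1-\epsilon)P$ by
$\hat{P}=[\ln(\mu^2/k^2)+2/3]/(24\pi^2)$. Thus
\beq
C^{ann}_{pert}=-g^2\,\lag V^a_{c\mu}(x)V^a_{c\nu}(0)\rag\,
(\partial_\mu\partial_\nu-\delta_{\mu\nu}\partial^2)
\int{d^4k\over(2\pi)^4}\,e^{ik\cdot x}\hat{P}^2.
\label{ann1}
\enq
With $r=K_1^2(m_cx)/K_2^2(m_cx)$ and $\ell=\ln(\mu^2x^2/4)+2\ga_E$, the two
factors are
\beq
\lag V^a_{c\mu}(x)V^a_{c\nu}(0)\rag={m_c^4K_2^2\over\pi^4x^2}
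\left[2n_\mu n_\nu-(1+r)\delta_{\mu\nu}\right],\qquad
\int{d^4k\over(2\pi)^4}\,e^{ik\cdot x}\hat{P}^2={\ell-1/3\over288\pi^6x^4}.
\enq
The second one follows by expanding the Fourier transform of $(k^2)^{-a}$, which
is $\Gamma(2-a)x^{2a-4}/[4^a\pi^2\Gamma(a)]$, to order $a^2$. For the derivatives
we use
\beq
\left[2n_\mu n_\nu-(1+r)\delta_{\mu\nu}\right]
(\partial_\mu\partial_\nu-\delta_{\mu\nu}\partial^2)\,x^{2b}
=12b\,[b+(b+1)r]\,x^{2b-2},
\enq
and its derivative with respect to $b$, at $b=-2$. We get
\beq
{C^{ann}_{pert}\over C_0}=-{\as\over27\pi}
\left[(2+r)\,\ell-{8\over3}-{11\over6}\,r\right].
\label{ann}
\enq
This is the complete non-factorizable perturbative correction of order $\as$, for
any value of $m_cx$. Together with $C^{fac}$, it completes the perturbative
correlator at next-to-leading order.

There is also a tree level term in $C^{ann}$. For $S_s(x,x)=-\sss/12$ we have
$O=-\sss\,\bar{c}c/3$, the contraction that is used in the studies of mixed
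two-quark and four-quark currents \cite{mix}. With vacuum saturation, the free
scalar $c\bar{c}$ density then gives
\beq
\rho^{ann}_{\sss^2}(s)={\sss^2\over24\pi^2}\,s\left(1-{4m_c^2\over s}\right)^{3/2}.
\label{tad}
\enq
Its ratio to the dimension-six term of ref.~\cite{abn} is
$(s-4m_c^2)/(6m_c^2)$, which is $1.2$ at $\sqrt{s}=4.14\GeV$. It is not small,
but it is simply a multiple of the sum rule for the $\chi_{c0}$.

We calculate $C^{ex}$ in the heavy quark limit, defined by
\beq
m_cx\gg1,\qquad\as\ll1,\qquad y={2\over3}\,\as\sqrt{m_cx}\quad\mbox{fixed},
\label{limit}
\enq
where the usual non-relativistic power counting applies \cite{nrqcd}. The
$c\bar{c}$ pair has a size $\sqrt{x/m_c}\ll x$, so that the light quarks and the
vacuum fields see only its total color. Each Coulomb gluon exchanged inside the
pair gives a factor $y$ and has to be kept, as in the sum rules for quarkonia
\cite{vol} and for doubly heavy baryons \cite{kis}. All the other interactions,
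including the singlet-octet transitions, are suppressed by $\as$ or by
$(m_cx)^{-1/2}$. We therefore split the current according to the color of the
heavy pair:
\beq
j=j_1+j_8,\qquad j_1={1\over3}(\bar{s}_a\ga_\mu c_b)(\bar{c}_b\ga_\mu s_a).
\label{j8}
\enq
The free correlators of $j_1$ and $j_8$ are $C_0/9$ and $8C_0/9$. In the limit
(\ref{limit}) they do not mix, and each one is multiplied by a heavy factor and
by a light factor.

The heavy factor is the ratio between the kernel
$\lag{\bf 0}|e^{-Hx}|{\bf 0}\rag$, for $H={\bf p}^2/m_c-a/|{\bf r}|$, and its free
value. Here $a=4\as/3$ for the singlet and $a=-\as/6$ for the octet. Up to a
constant, the Laplace transform of the kernel is the Coulomb Green function at
the origin, at energy $-\kappa^2/m_c$:
\beq
G={m_c\over4\pi}\left\{-\kappa-m_ca\left[\ln\kappa+
\psi\left(1-{m_ca\over2\kappa}\right)\right]\right\}.
\enq
Using $-\psi(1-t)=\ga_E+\sum_{k\geq2}\zeta(k)t^{k-1}$ and inverting term by term,
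the heavy factors are $\Phi(y)$ and $\Phi(-y/8)$, where \cite{vol}
\beq
\Phi(y)=1+2\sqrt{\pi}\,y+4\sqrt{\pi}\sum_{k\geq2}
{\zeta(k)\,y^k\over\Gamma\left({k-1\over2}\right)}.
\label{phi}
\enq

For the light factor we take $x$ along the time axis and use the fixed-point
gauge. The heavy propagators are then unit matrices in color, proportional to
$P_\pm=(1\pm\ga_4)/2$. Let $F=(ig/2)\ga_\mu\ga_\nu G_{\mu\nu}$, so that
$(\ga\cdot D)^2=D^2+F$. The term of $S_s(x,0)$ linear in the field is
$\{\ga\cdot x,F\}/(16\pi^2x^2)$. The anticommutator selects the magnetic part of
$F$, which we write as $F_B=\Sigma_it^af_i^a$, with $\Sigma_i$ the spin matrices.
Including the soft quark fields,
\beq
S_s={1\over2\pi^2x^3}\left[\pm\ga_4\left(1+{x^2\over4}F_B\right)
+2\pi^2x^3\,s\bar{s}\right],
\label{light}
\enq
where the two signs refer to the two directions of propagation. Averaging each
light line separately gives the factor $c(x)=C^{fac}/C_0$, which is the same for
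$j_1$ and $j_8$. Up to dimension five, the only averages that connect the two
lines are
\beq
\lag f_i^af_j^b\rag={\Gd\over96}\,\delta_{ij}\delta^{ab},\qquad
\lag f_i^a\,s\bar{s}\rag=-{m_0^2\sss\over192}\,\Sigma_it^a.
\enq
They follow from $O(4)$ and color invariance, which give
$\lag f_i^af_i^a\rag=\Gd/4$ and $\lag\bar{s}F_Bs\rag=m_0^2\sss/4$, where
$\lag\bar{s}g\sigma\cdot Gs\rag=m_0^2\sss$. No vacuum saturation is needed. For
spatial $\mu,\nu$ the heavy projectors set $\pm\ga_4\to1$ in Eq.~(\ref{light}).
These averages then insert $\Sigma_kt^a$ in both lines, with the coefficient
\beq
h(x)={\Gd\,x^4\over1536}-{\pi^2m_0^2\sss\,x^5\over192}>0.
\label{h}
\enq

The spin traces without the insertion are $\Tr[P_-\ga_i\ga_j]=2\delta_{ij}$ and,
for $\mu=\nu=4$, $\Tr P_+=2$. Their squares add up to 16. With the insertion only
$\Tr[P_-\ga_i\ga_j\Sigma_k]=2i\epsilon_{ijk}$ survives, and the squared moduli add
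up to 24. The spin factor is therefore $3/2$. The color factor is $4/3$ for the
singlet and $-1/6$ for the octet. We finally obtain
\beq
C_1={C_0\over9}\,\Phi(y)\,(c+2h),\qquad
C_8={8C_0\over9}\,\Phi(-y/8)\left(c-{h\over4}\right).
\label{C18}
\enq
Subtracting $C^{fac}=c\,C_0$ from their sum,
\beq
C^{ex}=[R(y)-1]\,C^{fac}+{2\over9}\,h\,[\Phi(y)-\Phi(-y/8)]\,C_0,
\label{ex}
\enq
with
\beq
R(y)=1+{4\sqrt{\pi}\over9}\sum_{k\geq2}\left[1+{(-1)^k\over8^{k-1}}\right]
{\zeta(k)\,y^k\over\Gamma\left({k-1\over2}\right)}
=1+{\pi^2\over12}y^2+0.932\,y^3+0.964\,y^4+0.817\,y^5+\cdots
\label{R}
\enq

There are three checks on this result. First, Eq.~(\ref{ex}) vanishes at $y=0$
and $R$ has no linear term, as required by the absence of one-gluon exchange
between singlets. Second, all the coefficients in Eq.~(\ref{R}) are positive, in
agreement with the fact that $C^{ex}$ is a variance. Third, the average of a
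single light line is $1+p$, with
\beq
p={m_sx\over2}-{\pi^2\over6}\sss x^3\left(1-{m_0^2x^2\over16}\right),
\label{p}
\enq
if the small $m_s\sss$ term is dropped. For a color singlet light pair of spin
zero the spin factor is 3, and the light factor is $1+2p+4h+\cdots$. The mixed
condensate cancels in this sum, as the axial Ward identity demands for the
axial-pseudoscalar correlator in the chiral limit.

To measure the effect of the new terms without introducing a continuum threshold
we use
\beq
\Delta(x)=-{d\over dx}\ln{C(x)\over C^{fac}(x)},
\enq
which is the shift of the effective mass with respect to two non-interacting
mesons. The $y^2$ term of Eq.~(\ref{R}) is linear in $x$, and gives a constant
shift:
\beq
\Delta^{(2)}=-{\pi^2\over27}\,\as^2\,m_c.
\label{shift}
\enq
This is of the same order in $\as$ as the factorizable corrections of
ref.~\cite{n2lo}, and it grows with the quark mass. At large $y$ the Coulomb
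ground state gives $R\simeq(8\sqrt{\pi}/9)\,y^3e^{y^2}$. Therefore, in spite of
its color suppression, the non-factorizable part dominates for sufficiently heavy
quarks.

For the numerical estimates we take the central values of ref.~\cite{abn}:
$m_c=1.23\GeV$, $m_s=0.13\GeV$, $\sss=-0.8\,(0.23\GeV)^3$, $m_0^2=0.8\GeV^2$ and
$\Gd=0.88\GeV^4$. The weights $e^{-s/M^2}$ and $e^{-\sqrt{s}x}$ have the same
slope for $x=2\sqrt{s}/M^2$, so the center of the Borel window corresponds to
$x\simeq3.2\GeV^{-1}$. The results are shown in Table II. Since $m_cx\simeq4$,
the entries based on the limit (\ref{limit}) may receive sizable corrections, and
they should be read as estimates.

\begin{center}
\small{{\bf Table II:} Non-factorizable effects at $x=3.2\GeV^{-1}$, with the
shifts in MeV. $\Delta^{Coul}$ and $\Delta_8^{Coul}$ come from $R(y)$ and
$\Phi(-y/8)$, and $\Delta^{ann}$ comes from Eq.~(\ref{ann}) with $\mu=m_c$.}
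\\
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\as$ & $y$ & $R$ & $\Delta^{(2)}$ & $\Delta^{Coul}$ & $\Delta_8^{Coul}$ &
$\Delta^{ann}$\\ \hline
0.30 & 0.397 & 1.22 & $-40$ & $-75$ & $+27$ & $+6$\\ \hline
0.35 & 0.463 & 1.34 & $-55$ & $-111$ & $+32$ & $+7$\\ \hline
0.40 & 0.529 & 1.50 & $-72$ & $-154$ & $+36$ & $+8$\\ \hline
\end{tabular}\end{center}

We see that the Coulomb terms increase the correlator by 20 to 50\%, and lower
the effective mass by about $0.1\GeV$. This is as large as the total error quoted
in ref.~\cite{abn}, and the $h$ term in Eq.~(\ref{ex}) adds to it. For this
reason Eq.~(\ref{mass}) does not extend to the full correlator of $j$.

However, this attraction is not a sign of a molecule. From Eq.~(\ref{C18}) we see
that it comes entirely from $C_1$, and at this order $C_1$ is a sum of products
of a charmonium correlator and a light meson correlator. It describes
non-interacting pairs such as $\eta_c\eta$ and $J/\psi\phi$, whose thresholds lie
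below $2m_{D_s^*}$. The $\chi_{c0}$ term in Eq.~(\ref{tad}) also belongs to $j_1$,
since it has the heavy pair in a color singlet.

Both contributions are removed by using $j_8$, which retains $8/9$ of the free
correlator. The octet is also the configuration that connects to the meson pair
in the Born-Oppenheimer approach \cite{bo}, and octet currents have been used in
leading order sum rules for other channels \cite{octet}. From Eq.~(\ref{C18}) its
shift is
\beq
\Delta_8=-{d\over dx}\ln\Phi(-y/8)-{d\over dx}\ln\left(1-{h\over4c}\right).
\label{d8}
\enq
The first term is positive for all $x$. Indeed, $\Phi(-y/8)$ is the average, with
the weight $\sqrt{E}\,e^{-Ex}$, of the repulsive Sommerfeld factor
\beq
S(E)={\xi\over e^\xi-1},\qquad\xi={\pi\as\over6}\sqrt{m_c\over E},
\enq
which increases with $E$. Up to dimension five the second term is $h'/4$, which
is also positive, and equal to $71\MeV$ at $x=3.2\GeV^{-1}$. If we keep the
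denominator $c=[3(1+p)^2+(1-p)^2]/4\simeq1.7$, which is a higher dimension effect,
it becomes about $40\MeV$. Finally, Eq.~(\ref{ann}) involves only the octet
current $V_c^a$, and adds $9\Delta^{ann}/8>0$. This last term is of the same
order as the corrections neglected in Eq.~(\ref{d8}). Leaving it out, the
variations above give
\beq
\Delta_8\simeq+(0.07\mbox{ to }0.11)\GeV.
\label{d8num}
\enq

The mass bound itself survives the Coulomb resummation for $j_8$. In the limit
(\ref{limit}) the leading kernels in Eq.~(\ref{conv}) are proportional to
$\sqrt{E}$, with $E=\sqrt{s}-\sqrt{s_+}$. Multiplying $C^{fac}$ by $\Phi(-y/8)$
multiplies each of them by the increasing function $S(E)$. Eq.~(\ref{mono}) is
then preserved, and so is Eq.~(\ref{main}). For the $h$ term and the annihilation
term we have established the sign of the shift in the effective mass, but not a
bound on the ratio in Eq.~(\ref{sr}).

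The results for the $D^*\bar{D}^*$ current follow with small changes. The single
meson densities now start at $m_D+m_\pi\simeq2.00\GeV$, and in the region
$M^2\geq2.5\GeV^2$ of ref.~\cite{abn} Eq.~(\ref{main}) gives
$m_{fac}\geq4.18\GeV$. The bounds for the two currents differ by $0.2\GeV$, as
the thresholds do, whereas the truncated OPE gave almost equal masses \cite{abn}.
The parts $C^{fac}$ and $C^{ex}$ do not depend on the isospin. The part $C^{ann}$
is absent for $I=1$, and for $I=0$ it is given by twice Eqs.~(\ref{ann}) and
(\ref{tad}), with $\sss\to\lag\bar{q}q\rag$. The two sum rules, which are
identical in ref.~\cite{wang20}, therefore differ already at order $\as$ and at
dimension six.

In conclusion, we have studied the scalar $D_s^*\bar{D}_s^*$ correlator without
assuming that it factorizes into two meson correlators. The exact factorizable
sum rule obeys Eq.~(\ref{main}), and cannot give a mass below $4.38\GeV$ in the
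usual Borel window. The leading non-factorizable terms are given in
Eqs.~(\ref{ann}), (\ref{tad}) and (\ref{ex}). They are large, but their
attractive part describes charmonium channels, and the rest is repulsive. The
agreement between the leading order sum rule and the mass of the $Y(4140)$ is
therefore not evidence for a $D_s^*\bar{D}_s^*$ bound state.

These results concern the sum rule, which probes short distances. They do not
exclude a shallow molecule bound by long range forces. We have not calculated the
non-factorizable $\as^2$ terms that are subleading in $m_cx$, nor the violation
of vacuum saturation at dimension six and above. Both would be needed to assign a
full error to Eq.~(\ref{d8num}).

\end{document}
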